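\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\hfill\rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A fixed point proof of the penalization theorem\\ for a nonlinear Neumann PDE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the two main theorems of Bahlali, Maticiuc and
Z\u{a}linescu on the penalization of reflected diffusions with continuous
coefficients and of semi-linear parabolic systems with a nonlinear Neumann
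condition. The penalization index, with the value $\infty$ allowed, is treated
as part of the initial data. One compactness argument shows that the law of the
diffusion is continuous in these enlarged data. We then solve the Feynman--Kac
integral equation among continuous functions of the same data. Its solution
contains the viscosity solutions of all the penalized systems and of the Neumann
system, and its continuity at $\infty$ is the approximation result. Neither
backward stochastic differential equations nor the $\mathrm{S}$-topology are
needed, and the convergence obtained is uniform.
\end{abstract}

\textbf{AMS Classification subjects:} 60H30, 60J60, 35K61.\medskip

\textbf{Keywords or phrases:} Reflected diffusion; Penalization; Weak solution;
Feynman--Kac integral equation; Viscosity solution.

\section{Introduction}

Consider a bounded convex domain $G\subset\R^d$ of class $C^2$ and the stochastic
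differential equation (SDE)
\[
X_s+K_s=x+\int_t^s b(X_r)\,dr+\int_t^s\sigma(X_r)\,dW_r,\qquad s\in[t,T],
\]
with $b,\sigma$ bounded and continuous and $\sigma\sigma^*$ uniformly elliptic. In
the reflected equation, $K$ acts along the normal on $\partial G$ and keeps $X$ in
$\bar G$. In the penalized equation, $dK_s=2n(X_s-\pi(X_s))\,ds$, where $\pi$ is
the projection onto $\bar G$.

For Lipschitz coefficients, the convergence of the penalized diffusion to the
reflected one goes back to Lions, Menaldi and Sznitman \cite{LMS} and Menaldi
\cite{Me}. S\l omi\'nski \cite{Sl} obtained convergence in law for measurable
coefficients when the limit equation is weakly unique. The first main theorem of
Bahlali, Maticiuc and Z\u{a}linescu \cite{BMZ} gives, in the present setting, the
uniqueness in law of the reflected pair $(X,K)$, its approximation by the
penalized pairs, and its continuity in $(t,x)$.

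Their second main theorem concerns the system of partial differential equations
(PDEs)
\[
\partial_tu_i+Lu_i+f_i(t,x,u)=0\ \text{ in }G,\qquad
\partial_\nu u_i+h_i(t,x,u)=0\ \text{ on }\partial G,\qquad u(T,\cdot)=g,
\]
where $L$ is the generator associated with $b$ and $\sigma$. It says that this
system has a continuous viscosity solution which is the limit of continuous
viscosity solutions $u^n$ of penalized systems on $\R^d$. The case of Lipschitz
$b,\sigma$ is due to Boufoussi and Van Casteren \cite{BVC}.

The proofs in \cite{BVC,BMZ}, and the extension to measurable coefficients by
Bahlali, Boufoussi and Mouchtabih \cite{BBM1}, represent $u^n$ and $u$ by the
generalized backward SDEs (BSDEs) of Pardoux and Zhang \cite{PZ}. They show that
the solutions are tight in the $\mathrm{S}$-topology of Jakubowski \cite{Ja}, pass
to the limit in the Stieltjes integrals, and identify the limit in an enlarged
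filtration. In \cite{BMZ,BBM1} this scheme is needed once for $u^n\to u$ and again
for the continuity of $u$. A later paper \cite{BBM2}, building on Pardoux and
R\u{a}\c{s}canu \cite{PR}, replaces tightness by strong estimates on the BSDEs. It
assumes $b$ and $\sigma$ Lipschitz, so it does not cover the theorem of
\cite{BMZ}.

We prove both theorems of \cite{BMZ} by a shorter route. We take $\theta=(n,t,x)$
as the initial datum, with $n=\infty$ standing for reflection, and show that the
law of $(X,K)$ is continuous in $\theta$. The Feynman--Kac map therefore preserves
continuous functions of $\theta$, and we find a fixed point $v$ among them. The
functions $u^n=v(n,\cdot,\cdot)$ and $u=v(\infty,\cdot,\cdot)$ are then continuous,
and $u^n\to u$, with nothing further to prove. Beyond textbook stochastic calculus
and weak convergence, we use only the uniqueness theorems of Stroock and Varadhan
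(Theorem \ref{SV} below), which \cite{BMZ} also takes as known.

Several ingredients are borrowed. Solving Feynman--Kac equations by Banach's
theorem with a Lyapunov weight, and deducing the viscosity property, is the method
of Beck, Gonon, Hutzenthaler and Jentzen \cite{BGHJ,BHJ} for Lipschitz
nonlinearities without reflection; see also Kalinin \cite{Ka}. Exponential weights
that absorb a boundary term appear in Lions and Sznitman \cite{LS}, and mollifying
a monotone nonlinearity is usual for BSDEs \cite{Pa}. Our tightness estimate adapts
one of Tanaka \cite{Ta}. That $X$ determines $K$ is an observation of El Karoui
\cite{EK}, used in \cite{BMZ}. What we add is the construction of a single fixed
point for all $n\le\infty$, with one weight for all of them.

Section 2 contains the hypotheses and the two statements. The diffusions are
treated in Section 3, and the integral equation and the PDEs in Section 4.

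\section{Setting of the problem; the main results}

As in \cite{BMZ}, $G$ is bounded, open and convex, and there is
$\ell\in C_b^2(\R^d)$ with $G=\{\ell<0\}$ and $\partial G=\{\ell=0\}$, whose
gradient on $\partial G$ is the outward unit normal. We write
\[
\varrho(x)=\operatorname{dist}(x,\bar G),\qquad \nu(x)=\nabla\ell(\pi(x)),\qquad
\delta(x)=2(x-\pi(x))=2\varrho(x)\nu(x),
\]
and $\ell$ is chosen with $\langle\nabla\ell,\delta\rangle\ge0$ on $\R^d$. The field
$\nu$ is continuous and has length one outside $G$. By convexity,
\begin{equation}\label{convex}
\langle x-z,\nu(x)\rangle\ge\varrho(x)\ge0,\qquad x\notin G,\ z\in\bar G.
\end{equation}
After a translation, $0\in G$. We fix $T>0$ and make the following assumptions.

\begin{itemize}
\item[(A$_1$)] $b:\R^d\to\R^d$ and $\sigma:\R^d\to\R^{d\times d'}$ are continuous and
bounded.
\item[(A$_2$)] $a:=\sigma\sigma^*\ge\alpha_0\,\mathrm{Id}$ on $\R^d$ for some
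$\alpha_0>0$.
\item[(A$_3$)] $f,h:[0,T]\times\R^d\times\R^m\to\R^m$ and $g:\R^d\to\R^m$ are
continuous and, for some positive constants $\alpha,\beta,C_1,C_2,q$,
\[
\begin{array}{rl}
(i)&\langle y-y',f(t,x,y)-f(t,x,y')\rangle\le\alpha|y-y'|^2,\\[2pt]
(ii)&|h(t,x,y)-h(t,x,y')|\le\beta|y-y'|,\\[2pt]
(iii)&|f(t,x,y)|+|h(t,x,y)|\le C_1(1+|y|),\\[2pt]
(iv)&|g(x)|\le C_2(1+|x|^q).
\end{array}
\]
\end{itemize}
These are the hypotheses of \cite{BMZ}, except that $h$ need not be Lipschitz in
$(t,x)$.

Let $L=\frac12\sum_{i,j}a_{ij}\partial^2_{ij}+\sum_ib_i\partial_i$. For
$i=1,\dots,m$, the penalized system is
\begin{equation}\label{PDEn}
\left\{
\begin{array}{l}
\partial_tu^n_i+Lu^n_i+f_i(t,x,u^n)
-\langle\nabla u^n_i+h_i(t,x,u^n)\nabla\ell,\,n\delta\rangle=0
\ \text{ on }[0,T)\times\R^d,\\[3pt]
u^n(T,\cdot)=g,
\end{array}\right.
\end{equation}
and the Neumann system is
\begin{equation}\label{PDE}
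\left\{
\begin{array}{ll}
\partial_tu_i+Lu_i+f_i(t,x,u)=0&\text{on }[0,T)\times G,\\[3pt]
\partial_\nu u_i+h_i(t,x,u)=0&\text{on }[0,T)\times\partial G,\\[3pt]
u(T,\cdot)=g.
\end{array}\right.
\end{equation}
Viscosity solutions are understood in the usual sense \cite{Pa,PZ}.

\begin{definition}\label{visc}
Let $D=\R^d$ for (\ref{PDEn}) and $D=\bar G$ for (\ref{PDE}). Let
$w:[0,T]\times D\to\R^m$ be continuous with $w(T,\cdot)=g$. Given $i$ and
$\varphi\in C^{1,2}([0,T]\times\R^d)$, put
\[
I=\partial_t\varphi+L\varphi+f_i(\cdot,\cdot,w),\qquad
J=\nabla\varphi+h_i(\cdot,\cdot,w)\nabla\ell .
\]
We call $w$ a viscosity subsolution if, for all $i$ and $\varphi$, at each local
maximum $(t,x)\in[0,T)\times D$ of $w_i-\varphi$ we have
\[
\begin{array}{ll}
I-\langle J,n\delta\rangle\ge0&\text{in the case of (\ref{PDEn})},\\[3pt]
I\ge0,\ \text{ or }\ x\in\partial G\text{ and }\langle J,\nabla\ell\rangle\le0,
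&\text{in the case of (\ref{PDE})}.
\end{array}
\]
For a supersolution one takes local minima and reverses the inequalities. A
viscosity solution has both properties.
\end{definition}

Give $\N^*\cup\{\infty\}$ the metric $|1/n-1/n'|$. The set of initial data is
\[
\Theta=\big(\N^*\times[0,T]\times\R^d\big)\cup
\big(\{\infty\}\times[0,T]\times\bar G\big),
\]
with the metric induced by the product. Let $(X,K)$ be the coordinate process on
$\Omega=C([0,T];\R^{2d})$, which carries the uniform topology and the natural
filtration $(\mathcal F_s)$. We write $|K|_s$ for the total variation of $K$ on
$[0,s]$.

\begin{definition}\label{sol}
A solution with data $\theta=(n,t,x)\in\Theta$ is a probability on $\Omega$ under
which $(X,K)=(x,0)$ on $[0,t]$ and:
\begin{itemize}
\item[(a)] $M_s:=X_s+K_s-x-\int_t^{s\vee t}b(X_r)\,dr$ and
$M_sM_s^*-\int_t^{s\vee t}a(X_r)\,dr$ are martingales;
\item[(b)] if $n<\infty$, then $K_s=\int_t^{s\vee t}n\delta(X_r)\,dr$;
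\item[(c)] if $n=\infty$, then $X$ stays in $\bar G$, $|K|_T<\infty$,
$dK=\nabla\ell(X)\,d|K|$, and $d|K|$ is carried by $\{s:X_s\in\partial G\}$.
\end{itemize}
\end{definition}

These are exactly the laws of the weak solutions of the penalized SDE ($n<\infty$)
and of the reflected SDE ($n=\infty$), kept constant before time $t$. Indeed, a weak
solution satisfies (a). Conversely, given (a), take an independent
$d'$-dimensional Brownian motion $W'$. By L\'evy's theorem,
$dW=\sigma^*a^{-1}(X)\,dM+(\mathrm{Id}-\sigma^*a^{-1}\sigma)(X)\,dW'$ defines a
Brownian motion on $[t,T]$, and $dM=\sigma(X)\,dW$.

\begin{theorem}\label{forward}
Assume $\mathrm{(A_1)}$ and $\mathrm{(A_2)}$. For each $\theta\in\Theta$ there is
exactly one solution $\PP_\theta$ with data $\theta$, and $\theta\mapsto\PP_\theta$
is weakly continuous on $\Theta$. In particular, the reflected pair $(X,K)$ exists,
is unique in law, is continuous in law in $(t,x)\in[0,T]\times\bar G$, and is the
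limit in law of the penalized pairs for the uniform topology.
\end{theorem}

\begin{theorem}\label{main}
Assume $\mathrm{(A_1)}$--$\mathrm{(A_3)}$. There are continuous viscosity solutions
$u^n:[0,T]\times\R^d\to\R^m$ of (\ref{PDEn}) and $u:[0,T]\times\bar G\to\R^m$ of
(\ref{PDE}) such that
\[
\lim_{n\to\infty}\ \sup_{[0,T]\times\bar G}|u^n-u|=0 .
\]
\end{theorem}

The two statements contain the two main theorems of \cite{BMZ}, where $u^n\to u$ is
asserted pointwise.

\section{Proof of Theorem \protect\ref{forward}}

We use the following classical result. Part $(i)$ is a case of
\cite[Theorems 7.2.1 and 10.2.2]{SV79}. Part $(ii)$ is \cite[Theorem 5.7]{SV71} for
normal, non-sticky reflection.

\begin{theorem}[Stroock--Varadhan]\label{SV}
Assume $\mathrm{(A_1)}$ and $\mathrm{(A_2)}$.

$(i)$ For $n<\infty$, the SDE with drift $b-n\delta$ and diffusion coefficient
$\sigma$ has, from every starting point, a weak solution which is unique in law.

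$(ii)$ For $(t,x)\in[0,T]\times\bar G$, there is at most one law on $C([t,T];\bar G)$
under which $X_t=x$ and
\[
\varphi(s,X_s)-\int_t^s\mathbf 1_G(X_r)\,(\partial_r+L)\varphi(r,X_r)\,dr
\]
is a submartingale for each $\varphi\in C_b^{1,2}([0,T]\times\R^d)$ with
$\partial_\nu\varphi\le0$ on $[0,T]\times\partial G$.
\end{theorem}

Under any solution, whether $n$ is finite or not,
\begin{equation}\label{common}
dK=\nu(X)\,d|K|,\qquad\mathbf 1_G(X)\,d|K|=0,\qquad
\int_t^T\varrho(X_r)\,dr=\frac{|K|_T}{2n},
\end{equation}
with $1/\infty=0$. The process $k_s:=\int_0^s\langle\nabla\ell(X_r),dK_r\rangle$
satisfies $0\le dk\le\|\nabla\ell\|_\infty\,d|K|$, and $k=|K|$ if $n=\infty$.

Our integrability bounds all come from one function. Put $[x]=(1+|x|^2)^{1/2}$ and
let $\bar B(0,r_0)\subset G$. Take $z=r_0\nu(x)$ in (\ref{convex}). Since $G$ is
bounded, we get $\langle x,\nu(x)\rangle\ge r_0+\varrho(x)\ge c[x]$ for $x\notin G$,
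with some $c>0$. The function
\[
\psi(x):=c^{-1}(1+2\|\nabla\ell\|_\infty)\,[x]
\]
has bounded first and second derivatives, and by (\ref{common})
\begin{equation}\label{psi}
\langle\nabla\psi(X),dK\rangle\ge d|K|+2\,dk .
\end{equation}

\begin{lemma}\label{moments}
For each $\kappa>0$ there is $C_\kappa$ such that every solution, with any data
$(n,t,x)\in\Theta$, satisfies
\[
\E\sup_{s\le T}e^{\kappa(\psi(X_s)+|K|_s)}\le C_\kappa\,e^{\kappa\psi(x)}.
\]
\end{lemma}

\begin{proof}
It\^o's formula and (\ref{psi}) give
\[
\psi(X_s)+|K|_s\le\psi(x)+T\|L\psi\|_\infty+\int_0^s\langle\nabla\psi(X_r),dM_r\rangle .
\]
The last term is a continuous martingale whose bracket is bounded by a constant
independent of the data. Its supremum therefore has exponential moments of all
orders, bounded independently of the data.
\end{proof}

\begin{lemma}\label{tight}
Let $\theta_j=(n_j,t_j,x_j)\to\theta=(n,t,x)$ in $\Theta$ and let $\PP_j$ be a
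solution with data $\theta_j$. Then $(\PP_j)$ is tight.
\end{lemma}

\begin{proof}
The process $V=X+K$ satisfies $\E_j|V_s-V_r|^4\le C|s-r|^2$, so its laws are tight
and only $K$ remains. By Lemma \ref{moments}, $\sup_s|X_s|$ and $|K|_T$ are bounded
in probability, uniformly in $j$. If $n<\infty$, then $n_j=n$ for large $j$ and $K$
is Lipschitz with constant $2n\sup_s|X_s|$, which suffices.

Let $n=\infty$, write $\omega_V,\omega_K$ for the moduli of continuity, and fix
$\eta>0$. For $t_j\le r\le s\le(r+2\eta)\wedge T$ put
\[
y_s=X_r-\pi(X_r)-(K_s-K_r)=X_s-\pi(X_r)-(V_s-V_r).
\]
The first expression gives $d|y_s|^2=-2\langle y_s,dK_s\rangle$. We have
$\langle X_s-\pi(X_r),dK_s\rangle\ge0$ by (\ref{convex}) and (\ref{common}), so the
second expression yields
\begin{equation}\label{y}
|y_s|^2\le\varrho(X_r)^2+2\,\omega_V(2\eta)\,|K|_T .
\end{equation}
Now let $t_j\le s\le s'\le(s+\eta)\wedge T$. If $s\le t_j+\eta$, take $r=t_j$.
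Otherwise, by the last identity in (\ref{common}), there is $r\in[s-\eta,s]$ with
$\varrho(X_r)\le|K|_T/(2n_j\eta)$. Since $K_{s'}-K_s=y_s-y_{s'}$, (\ref{y}) gives,
$\PP_j$-a.s.,
\[
\omega_K(\eta)\le2\varrho(x_j)+\frac{|K|_T}{n_j\eta}
+2\big(2\,\omega_V(2\eta)\,|K|_T\big)^{1/2}.
\]
Here $\varrho(x_j)\to0$ and $n_j\to\infty$. Hence
$\lim_{\eta\to0}\limsup_j\PP_j(\omega_K(\eta)>\eps)=0$ for each $\eps>0$. As $K_0=0$,
this is the tightness criterion \cite[Theorem 7.3]{Bi}.
\end{proof}

\begin{lemma}\label{unique}
There is at most one solution with given data $\theta\in\Theta$.
\end{lemma}

\begin{proof}
For $n<\infty$ this is Theorem \ref{SV}$(i)$. Let $n=\infty$. By the occupation times
formula, the bracket of the semimartingale $\ell(X)$ does not charge
$\{s:\ell(X_s)=0\}$. By (A$_2$), $X$ thus spends zero time on $\partial G$. It\^o's
formula now shows that $X$ has the property in Theorem \ref{SV}$(ii)$, so its law is
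determined.

To recover $K$, let $\ell_\eps=\eps e^{\ell/\eps}$. Since $\partial_\nu\ell_\eps=1$ on
$\partial G$,
\[
k_s-\int_t^sL\ell_\eps(X_r)\,dr=\ell_\eps(x)-\ell_\eps(X_s)
+\int_t^se^{\ell(X_r)/\eps}\langle\nabla\ell(X_r),dM_r\rangle,\qquad s\in[t,T].
\]
We have $e^{\ell/\eps}\le1$ on $\bar G$ and $e^{\ell/\eps}\to0$ on $G$ as $\eps\to0$. By
Doob's inequality, the right side tends to $0$ in probability, uniformly in $s$. So
the law of $X$ determines that of $(X,k)$, and $K=\int_0^\cdot\nabla\ell(X)\,dk$.
\end{proof}

To pass to the limit we use the deterministic Helly--Bray theorem. If continuous
functions $y^j,A^j$ converge uniformly on $[0,T]$ to $y,A$, and
$\sup_j|A^j|_T<\infty$, then $|A|_T<\infty$ and
\begin{equation}\label{HB}
\int_0^\cdot y^j\,dA^j\longrightarrow\int_0^\cdot y\,dA\quad\text{uniformly}.
\end{equation}
(To see this, approximate $y$ uniformly by step functions.)

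\begin{lemma}\label{limit}
In the situation of Lemma \ref{tight}, every subsequence has a further subsequence
along which there are pairs $(X^j,K^j)$ of law $\PP_j$ and a pair $(X,K)$, on one
probability space, such that a.s.
\begin{equation}\label{repr}
(X^j,K^j)\to(X,K)\ \text{uniformly},\qquad\sup\nolimits_j|K^j|_T<\infty .
\end{equation}
The law of this limit is a solution with data $\theta$.
\end{lemma}

\begin{proof}
The laws of $(X,K,|K|_T)$ under $\PP_j$ are tight, so the theorems of Prokhorov and
Skorohod give (\ref{repr}). The initial condition and (b) pass to the limit by
continuity. So does (a), because the two martingales converge a.s., together with
$(X^j,K^j)$, and are bounded in $L^2$.

Let $n=\infty$. The last identity in (\ref{common}) gives
$\int_t^T\varrho(X_r)\,dr=0$, so $X$ stays in $\bar G$. By (\ref{common}) and
(\ref{HB}), $|K^j|=\int_0^\cdot\langle\nu(X^j),dK^j\rangle$ converges uniformly to a
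continuous nondecreasing process $A$. Applying (\ref{HB}) with $A^j=|K^j|$, we get
\[
K=\int_0^\cdot\nu(X)\,dA,\qquad\int_0^T\min(\ell(X),0)\,dA=0 .
\]
Thus $dA$ is carried by $\{X\in\partial G\}$, where $\nu(X)=\nabla\ell(X)$ is a unit
vector. Hence $A=|K|$ and (c) holds.
\end{proof}

Theorem \ref{forward} follows. A solution exists for $n<\infty$ by Theorem
\ref{SV}$(i)$, and for $n=\infty$ by Lemma \ref{limit} with $\theta_j=(j,t,x)$. It is
unique by Lemma \ref{unique}. Lemma \ref{limit} then shows that
$\PP_{\theta_j}\to\PP_\theta$ whenever $\theta_j\to\theta$.

\begin{remark}\label{Markov}
\upshape
Under $\PP_\theta$, the process $Z_s:=(n,s,X_s)$, $s\in[0,T]$, is continuous with
values in $\Theta$. Uniqueness gives the Markov property in the usual way. Fix
$s\in[t,T]$. Under almost every regular conditional probability given
$\mathcal F_s$, the two processes in (a) are still martingales after time $s$
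\cite[Theorem 1.2.10]{SV79}, and the pathwise conditions (b), (c) persist. So the
conditional law of $(X_{\cdot\vee s},K_{\cdot\vee s}-K_s)$ is a solution with data
$Z_s$, and therefore equals $\PP_{Z_s}$.
\end{remark}

\section{An integral equation and the nonlinear Neumann problem}

Fix $\lambda=\max(\beta,C_1)$. Let $\B$ be the Banach space of continuous functions
$v:\Theta\to\R^m$ for which the norm $\sup_\Theta e^{-\lambda\psi(x)}|v(n,t,x)|$ is
finite. We look for $v\in\B$ such that, for all $\theta=(n,t,x)\in\Theta$,
\begin{equation}\label{FK}
v(\theta)=\E_\theta\Big[g(X_T)+\int_t^Tf(r,X_r,v(Z_r))\,dr
-\int_t^Th(r,X_r,v(Z_r))\,dk_r\Big].
\end{equation}
For $\gamma,\kappa>0$ and continuous $w:\Theta\to\R_+$, put
\[
R_{\gamma,\kappa}w(\theta)=\E_\theta\int_t^Tw(Z_r)\,(\gamma\,dr+\kappa\,dk_r).
\]
The next lemma takes the place of Gronwall's inequality, for all $n$ at once.

\begin{lemma}\label{weight}
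Given $\gamma,\kappa>0$, there is $\mu>0$ with the following properties.

$(i)$ The function $\Psi(n,t,x)=e^{\kappa\psi(x)+\mu(T-t)}$ satisfies
$R_{\gamma,\kappa}\Psi\le\frac12\Psi$.

$(ii)$ If $w\ge0$ is continuous, $e^{-\kappa\psi}w$ is bounded, and
$w\le\eta\,e^{\kappa\psi}+R_{\gamma,\kappa}w$ for a constant $\eta\ge0$, then
$w\le2e^{\mu T}\eta\,e^{\kappa\psi}$.
\end{lemma}

\begin{proof}
For $\mu$ large,
\[
(\partial_t+L)\Psi=\big(-\mu+\kappa L\psi+\tfrac12\kappa^2|\sigma^*\nabla\psi|^2\big)\Psi
\le-2\gamma\Psi .
\]
By (\ref{psi}), $\langle\nabla\Psi(Z),dK\rangle\ge2\kappa\Psi(Z)\,dk$. Hence
$\Psi(Z_s)+2\int_t^s\Psi(Z_r)(\gamma\,dr+\kappa\,dk_r)$ is a nonnegative local
supermartingale, and $(i)$ follows on taking expectations. In $(ii)$, the finite
number $N=\sup_\Theta w/\Psi$ satisfies $N\le\eta+N/2$ by $(i)$.
\end{proof}

By Lemma \ref{moments}, the random variable
\[
S=(1+|K|_T)\sup_{s\le T}e^{\lambda\psi(X_s)}
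\]
is bounded in $L^2(\PP_\theta)$ as long as $x$ stays bounded. The same lemma and
(A$_3$)$(iv)$ give $\E_\theta|g(X_T)|\le Ce^{\lambda\psi(x)}$. We first treat the
linear equation.

\begin{lemma}\label{linear}
Let $F,H\in\B$ and put $v(\theta)=\E_\theta\xi$, where
\[
\xi=g(X_T)+\int_t^TF(Z_r)\,dr-\int_t^TH(Z_r)\,dk_r .
\]
Then $v\in\B$, $v(n,T,\cdot)=g$, and under each $\PP_\theta$ the process
\begin{equation}\label{mart}
v(Z_s)+\int_t^sF(Z_r)\,dr-\int_t^sH(Z_r)\,dk_r,\qquad s\in[t,T],
\end{equation}
is a continuous martingale.
\end{lemma}

\begin{proof}
We have $|\xi|\le CS$, and $|v|\le Ce^{\lambda\psi}$ by Lemma \ref{weight}$(i)$. The
terminal value is clear.

Let $\theta_j\to\theta$. It is enough to prove $v(\theta_j)\to v(\theta)$ along
subsequences as in (\ref{repr}). Denote by $Z^j,k^j,\xi^j$ the objects built from
$\theta_j$ and $(X^j,K^j)$. Almost surely, $r_j\to r$ implies $Z^j_{r_j}\to Z_r$ in
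$\Theta$. Therefore $F(Z^j)\to F(Z)$ and $H(Z^j)\to H(Z)$ uniformly on $[0,T]$. Since
$dk^j=\langle\nabla\ell(X^j),dK^j\rangle$ vanishes on $[0,t_j]$, (\ref{HB}) shows that
$\xi^j\to\xi$ a.s. The $\xi^j$ are bounded in $L^2$, so their expectations converge.

Finally, (\ref{mart}) equals $\E_\theta[\xi\mid\mathcal F_s]$ by Remark \ref{Markov},
and its paths are continuous because $v$ is.
\end{proof}

\begin{proposition}\label{fixed}
Equation (\ref{FK}) has a solution $v\in\B$.
\end{proposition}

\begin{proof}
If $f$ is Lipschitz in $y$, Step 2 is the whole proof. The other steps deal with the
one-sided condition (A$_3$)$(i)$. Constants $C$ do not depend on
$\eps,\eps'\in(0,1]$.\medskip

\noindent\textit{Step 1. Smoothing $f$.} Let $\chi$ be a smooth probability density
supported in the unit ball of $\R^m$, and recall that $[y]=(1+|y|^2)^{1/2}$. Omitting
the variables $(t,x)$, set
\[
f_\eps(y)=\int f(y-\eps[y]z)\,\chi(z)\,dz
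=\int f(z)\,(\eps[y])^{-m}\chi\Big(\frac{y-z}{\eps[y]}\Big)\,dz .
\]
By the first formula, $f_\eps$ is continuous in $(t,x,y)$,
$|f_\eps(y)|\le2C_1(1+|y|)$, and $f_\eps\to f$ locally uniformly as $\eps\to0$. In the
second formula, the $y$-gradient of the kernel is at most $C(\eps[y])^{-m-1}$. It
vanishes outside the ball $|z-y|\le\eps[y]$, on which $|f(z)|\le C[y]$. Hence $f_\eps$
is Lipschitz in $y$ with constant $C/\eps$. Moreover,
\begin{equation}\label{mono}
\langle y-y',f_\eps(y)-f_{\eps'}(y')\rangle
\le\alpha|y-y'|^2+C(\eps+\eps')([y]+[y'])^2 .
\end{equation}
Indeed, for $|z|\le1$ let $p=y-\eps[y]z$, $p'=y'-\eps'[y']z$ and
$\zeta=(y-y')-(p-p')$. Then $|\zeta|\le(\eps+\eps')([y]+[y'])$, and (A$_3$) gives
\[
\langle y-y',f(p)-f(p')\rangle\le\alpha|y-y'-\zeta|^2+C|\zeta|\,([y]+[y']).
\]
Expanding the square and integrating against $\chi$ yields (\ref{mono}).\medskip

\noindent\textit{Step 2. Contraction.} Let $\Phi_\eps v$ be the right side of
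(\ref{FK}) with $f_\eps$ in place of $f$. By Lemma \ref{linear}, $\Phi_\eps$ maps $\B$
into $\B$, and
\[
|\Phi_\eps v-\Phi_\eps v'|\le R_{C/\eps,\lambda}|v-v'| .
\]
Take $\Psi$ from Lemma \ref{weight} with $(\gamma,\kappa)=(C/\eps,\lambda)$. Then
$\Phi_\eps$ is a $\frac12$-contraction for the equivalent norm $\sup_\Theta|v|/\Psi$,
so it has a fixed point $v_\eps\in\B$. The growth bounds on $g$, $f_\eps$ and $h$ give
$1+|v_\eps|\le Ce^{\lambda\psi}+R_{2C_1,\lambda}(1+|v_\eps|)$. By Lemma
\ref{weight}$(ii)$,
\begin{equation}\label{apriori}
1+|v_\eps|\le Ce^{\lambda\psi}.
\end{equation}

\noindent\textit{Step 3. The limit $\eps\to0$.} Put $w=v_\eps-v_{\eps'}$ and
\[
F=f_\eps(\cdot,\cdot,v_\eps)-f_{\eps'}(\cdot,\cdot,v_{\eps'}),\qquad
H=h(\cdot,\cdot,v_\eps)-h(\cdot,\cdot,v_{\eps'}).
\]
By (\ref{mart}) and It\^o's formula,
\[
|w(Z_s)|^2+2\int_t^s\langle w,F\rangle(Z_r)\,dr-2\int_t^s\langle w,H\rangle(Z_r)\,dk_r
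\]
is a local submartingale. It is dominated by $CS^2$, so it is a submartingale. Compare
its expectations at $t$ and at $T$, where $w(Z_T)=0$. Using (\ref{mono}),
(\ref{apriori}) and (A$_3$)$(ii)$, we obtain
\[
|w(\theta)|^2\le R_{2\alpha,2\lambda}|w|^2(\theta)
+C(\eps+\eps')\,\E_\theta\int_t^Te^{2\lambda\psi(X_r)}\,dr .
\]
By Lemma \ref{moments}, the last term is at most $C(\eps+\eps')e^{2\lambda\psi(x)}$.
Lemma \ref{weight}$(ii)$ now gives
$|v_\eps-v_{\eps'}|^2\le C(\eps+\eps')e^{2\lambda\psi}$. So $v_\eps$ converges in $\B$ to
some $v$ as $\eps\to0$. Dominated convergence in $v_\eps=\Phi_\eps v_\eps$, justified by
(\ref{apriori}), gives (\ref{FK}).
\end{proof}

\subsection{Proof of Theorem \protect\ref{main}}

With $v$ from Proposition \ref{fixed}, define
\[
u^n(t,x)=v(n,t,x),\qquad u(t,x)=v(\infty,t,x).
\]
These functions are continuous and equal $g$ at time $T$. The set
$(\N^*\cup\{\infty\})\times[0,T]\times\bar G$ is a compact subset of $\Theta$, so $v$ is
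uniformly continuous on it. Hence $u^n\to u$ uniformly on $[0,T]\times\bar G$.

The viscosity property follows by the usual stopping argument. Fix $n\le\infty$, let
$w=v(n,\cdot,\cdot)$, and use the notation of Definition \ref{visc}. Suppose that
$w_i-\varphi$ has a local maximum at $(t,x)$, with $t<T$, and that the subsolution
condition fails there. Choose $\eta\in(0,T-t)$ so small that, on
\[
U=\{(s,y)\in[t,t+\eta]\times D:\ |y-x|\le\eta\},
\]
the function $w_i-\varphi$ is largest at $(t,x)$ and:
\begin{itemize}
\item if $n<\infty$, then $I-\langle J,n\delta\rangle<0$;
\item if $n=\infty$ and $x\in G$, then $I<0$ and $U\subset[0,T]\times G$;
\item if $n=\infty$ and $x\in\partial G$, then $I<0$ and $\langle J,\nabla\ell\rangle>0$.
\end{itemize}
Under $\PP_\theta$, $\theta=(n,t,x)$, let
$\tau=(t+\eta)\wedge\inf\{s\ge t:|X_s-x|\ge\eta\}$ and
\[
Q_s=\int_t^sI(r,X_r)\,dr-\int_t^s\langle J(r,X_r),dK_r\rangle .
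\]
Since $\tau>t$, conditions (b) and (c) of Definition \ref{sol} give $Q_\tau<0$ a.s.\ in
each of the three cases. On the other hand, by (\ref{mart}) and It\^o's formula for
$\varphi$, the process $(w_i-\varphi)(s,X_s)+Q_s$ stopped at $\tau$ is a martingale.
Therefore
\[
\E_\theta Q_\tau=(w_i-\varphi)(t,x)-\E_\theta(w_i-\varphi)(\tau,X_\tau)\ge0,
\]
a contradiction. Reversing the inequalities shows that $w$ is also a supersolution.
\hfill\rule{0.5em}{0.5em}

\begin{remark}
\upshape
The functions $u^n$ and $u$ are the ones defined in \cite{BMZ} through BSDEs on the
canonical space. Indeed, let $Y$ be a continuous adapted process with
$\E_\theta\sup_s|Y_s|^2<\infty$ and $Y_T=g(X_T)$, such that
\[
Y_s+\int_t^sf(r,X_r,Y_r)\,dr-\int_t^sh(r,X_r,Y_r)\,dk_r
\]
is a local martingale. Put $\Delta_s=e^{\alpha s+\beta k_s}(Y_s-v(Z_s))$. By
(\ref{mart}), (A$_3$)$(i)$--$(ii)$ and It\^o's formula for the convex function
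$[\,\cdot\,]$, the process $(1+|\Delta_s|^2)^{1/2}$ is a local submartingale. Its
supremum is integrable by Lemma \ref{moments}, and its terminal value is $1$. Hence
$\Delta=0$, and $Y_t=v(\theta)$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BBM1} K. Bahlali, B. Boufoussi, S. Mouchtabih, \emph{Penalization for a PDE
with a nonlinear Neumann boundary condition and measurable coefficients},
arXiv:2003.07263.

\bibitem{BBM2} K. Bahlali, B. Boufoussi, S. Mouchtabih, \emph{Approximation of a
degenerate semilinear PDEs with a nonlinear Neumann boundary condition},
arXiv:2201.04827.

\bibitem{BMZ} K. Bahlali, L. Maticiuc, A. Z\u{a}linescu, \emph{Penalization method for
a nonlinear Neumann PDE via weak solutions of reflected SDEs}, Electron. J. Probab. 18
(2013); arXiv:1308.2173.

\bibitem{BGHJ} C. Beck, L. Gonon, M. Hutzenthaler, A. Jentzen, \emph{On existence and
uniqueness properties for solutions of stochastic fixed point equations},
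arXiv:1908.03382.

\bibitem{BHJ} C. Beck, M. Hutzenthaler, A. Jentzen, \emph{On nonlinear Feynman--Kac
formulas for viscosity solutions of semilinear parabolic partial differential
equations}, arXiv:2004.03389.

\bibitem{Bi} P. Billingsley, \emph{Convergence of Probability Measures}, 2nd ed.,
Wiley, 1999.

\bibitem{BVC} B. Boufoussi, J. Van Casteren, \emph{An approximation result for a
nonlinear Neumann boundary value problem via BSDEs}, Stochastic Process. Appl. 114
(2004), 331--350.

\bibitem{EK} N. El Karoui, \emph{Processus de r\'eflexion dans $\R^n$}, S\'eminaire de
Probabilit\'es IX, Lecture Notes in Math. 465, Springer, 1975, 534--554.

\bibitem{Ja} A. Jakubowski, \emph{A non-Skorohod topology on the Skorohod space},
Electron. J. Probab. 2 (1997), no. 4.

\bibitem{Ka} A. Kalinin, \emph{Markovian integral equations}, arXiv:1701.03272.

\bibitem{LMS} P.-L. Lions, J.-L. Menaldi, A.-S. Sznitman, \emph{Construction de
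processus de diffusion r\'efl\'echis par p\'enalisation du domaine}, C. R. Acad. Sci.
Paris S\'er. I Math. 292 (1981), 559--562.

\bibitem{LS} P.-L. Lions, A.-S. Sznitman, \emph{Stochastic differential equations with
reflecting boundary conditions}, Comm. Pure Appl. Math. 37 (1984), 511--537.

\bibitem{Me} J.-L. Menaldi, \emph{Stochastic variational inequality for reflected
diffusion}, Indiana Univ. Math. J. 32 (1983), 733--744.

\bibitem{Pa} \'E. Pardoux, \emph{BSDEs, weak convergence and homogenization of
semilinear PDEs}, in: Nonlinear Analysis, Differential Equations and Control, Kluwer,
1999, 503--549.

\bibitem{PR} \'E. Pardoux, A. R\u{a}\c{s}canu, \emph{Continuity of the Feynman--Kac
formula for a generalized parabolic equation}, arXiv:1602.01309.

\bibitem{PZ} \'E. Pardoux, S. Zhang, \emph{Generalized BSDEs and nonlinear Neumann
boundary value problems}, Probab. Theory Related Fields 110 (1998), 535--558.

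\bibitem{Sl} L. S\l omi\'nski, \emph{Weak and strong approximations of reflected
diffusions via penalization methods}, Stochastic Process. Appl. 123 (2013), 752--763;
arXiv:1206.7063.

\bibitem{SV71} D. W. Stroock, S. R. S. Varadhan, \emph{Diffusion processes with
boundary conditions}, Comm. Pure Appl. Math. 24 (1971), 147--225.

\bibitem{SV79} D. W. Stroock, S. R. S. Varadhan, \emph{Multidimensional Diffusion
Processes}, Springer, 1979.

\bibitem{Ta} H. Tanaka, \emph{Stochastic differential equations with reflecting
boundary condition in convex regions}, Hiroshima Math. J. 9 (1979), 163--177.

\end{thebibliography}

\end{document}
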